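\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1}\ \ }}{\hfill$\Box$\bigskip}
\newcommand{\F}{\mathbb{F}_q}

\begin{document}

\title{A subexponential bound in the Zarankiewicz problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $z(m,n,s,t)$ be the largest number of ones in an $m\times n$ $(0,1)$ matrix
with no $s\times t$ submatrix of ones. K\H{o}v\'ari, S\'os and Tur\'an proved
that $z(m,n,s,t)=O(mn^{1-1/s}+n)$. For $m=n^{\theta}$ with $\theta>2/s$, this
bound has been known to be tight only when $t$ is at least exponential in $s$.
We show that, for $1/s\leq\theta\leq1$, it is tight for all $m\leq n^{\theta}$
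as soon as
\[
t>9^{(1+o(1))s\sqrt{\theta}},
\]
where $o(1)$ tends to zero as $s\rightarrow\infty$. Thus $t$ may be
subexponential in $s$ whenever $\theta\rightarrow0$, and $t=e^{O(\sqrt{s})}$
suffices for $m\leq n^{k/s}$ with $k$ fixed.

In the same range, the leading coefficient of the upper bound is correct up to a
factor $e^{O(\sqrt{\theta})}$. We also prove that, for $\theta\geq2/s$, the
order $s\sqrt{\theta}$ of the exponent is the best that random hyperplane
sections and B\'ezout's theorem can give.

\medskip
\textbf{Keywords: }\textit{Zarankiewicz problem; bipartite subgraphs; random
algebraic method.}
\end{abstract}

\subsection*{Introduction}

For which $s$ and $t$ does the classical upper bound in the Zarankiewicz problem
have the right order? Write $z(m,n,s,t)$ for the largest number of ones in a
$(0,1)$ matrix with $m$ rows and $n$ columns in which no $s$ rows have ones in
$t$ common columns. The bound in question, due to K\H{o}v\'ari, S\'os and
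Tur\'an \cite{KST}, is
\begin{equation}
z(m,n,s,t)\leq(t-1)^{1/s}mn^{1-1/s}+(s-1)n.\label{kst}
\end{equation}
Conlon \cite{Con} asked whether, for $s\leq t$, it is tight up to a constant
factor for all $m\leq n^{t/s}$. For $m=n$ this is the matrix form of the old
conjecture on graphs with no $K_{s,t}$.

For general $s$, the known positive answers are of two kinds. If $m\leq
n^{2/s}$, then (\ref{kst}) is tight for every $t\geq2$, by a construction of
Alon, Mellinger, Mubayi and Verstra\"ete \cite{AMMV}; see also \cite{Con}. For
every larger power of $n$, the known constructions need $t$ to be at least
exponential in $s$. The best published condition, due to Bukh \cite{Buk24}, is
$t>3^{s+o(s)}$, and as far as we know no subexponential condition was available
even for $m=n^{3/s}$. Here we show that exponential growth is not needed.

For $s\geq2$ and $1/s\leq\theta\leq1$, put
\begin{equation}
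r=s\sqrt{\theta},\qquad
D=D(s,\theta)=\left\lfloor 9^{r}\left(3r^{2}+3\right)^{2r^{2/3}}\right\rfloor
.\label{defD}
\end{equation}
Since $r\geq\sqrt{s}$, we have $D=9^{(1+o(1))r}$ as $s\rightarrow\infty$,
uniformly in $\theta$.

\begin{theorem}
\label{th1}Let $s\geq2$, $1/s\leq\theta\leq1$ and $t>D(s,\theta)$ be fixed. Then
for all $m$ and $n$ with $n^{1/s}\leq m\leq n^{\theta}$,
\[
z(m,n,s,t)=\Theta\left(mn^{1-1/s}\right).
\]
\end{theorem}

Taking $\theta=k/s$, we find that (\ref{kst}) is tight for $m\leq n^{k/s}$
whenever
\[
t>9^{(1+o(1))\sqrt{ks}}.
\]
This condition is subexponential in $s$ as long as $k=o(s)$. For fixed $\theta$,
the base $9^{\sqrt{\theta}}$ is below Bukh's base $3$ when $\theta<1/4$, and it
tends to $1$ as $\theta\rightarrow0$. So for every $\varepsilon>0$ there is
$\theta>0$ such that, for all large $s$, the bound (\ref{kst}) is tight whenever
$t\geq(1+\varepsilon)^{s}$ and $m\leq n^{\theta}$.

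Theorem \ref{th1} gives nothing new for square matrices or for $s=t$, and
Conlon's question remains open. We shall see, however, that a subexponential $t$
for square matrices is out of reach of constructions of this kind.

We deduce Theorem \ref{th1} from a lower bound that also keeps track of the
leading coefficient.

\subsection*{The matrix Zarankiewicz problem}

The coefficient in (\ref{kst}) was lowered by F\"uredi \cite{Fur}. Nikiforov
\cite{Nik} placed both results in one family of inequalities which, after
transposing the matrix, reads
\begin{equation}
z(m,n,s,t)\leq(t-i-1)^{1/s}mn^{1-1/s}+(s-1)n^{1+i/s}+im,\qquad0\leq i\leq
t-2.\label{nik}
\end{equation}

Lower bounds of matching order for general $s$ and $m=n$ began with the norm
graphs of Koll\'ar, R\'onyai and Szab\'o \cite{KRS}, which work for $t>s!$. Alon,
R\'onyai and Szab\'o \cite{ARS} relaxed this to $t>(s-1)!$. Constructions from
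random polynomials were introduced by Blagojevi\'c, Bukh and Karasev \cite{BBK}
and by Bukh \cite{Buk15}. With them, Conlon \cite{Con} showed that (\ref{kst}) is
tight for $m\leq n^{\theta}$ when $t\geq(\theta s(s-1))^{s-1}$, and Bukh
\cite{Buk24} obtained the exponential condition quoted above. Our lower bound is
the following.

\begin{theorem}
\label{th2}Let $s\geq2$, $1/s\leq\theta\leq1$ and $t>D=D(s,\theta)$ be fixed.
Then, as $n\rightarrow\infty$, uniformly for $1\leq m\leq n^{\theta}$,
\begin{equation}
z(m,n,s,t)\geq(1-o(1))\left\lfloor \frac{t-1}{D}\right\rfloor ^{1/s}
mn^{1-1/s}.\label{low}
\end{equation}
\end{theorem}

Theorem \ref{th1} follows from (\ref{kst}) and (\ref{low}), since $n\leq
mn^{1-1/s}$ when $m\geq n^{1/s}$. Moreover,
$\lfloor(t-1)/D\rfloor\geq(t-1)/(2D)$, and by (\ref{defD}) we have
$\log(2D)\leq Cr$ for an absolute constant $C$. Hence $(2D)^{1/s}\leq
e^{C\sqrt{\theta}}$, and the two bounds have nearly the same coefficient when
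$\theta$ is small.

\begin{corollary}
There is an absolute constant $C$ with the following property. If $s,\theta,t$
are as in Theorem \ref{th2}, $m\leq n^{\theta}$ and
$m/n^{1/s}\rightarrow\infty$, then
\[
e^{-C\sqrt{\theta}}-o(1)\leq\frac{z(m,n,s,t)}{(t-1)^{1/s}mn^{1-1/s}}\leq1+o(1).
\]
\end{corollary}

In this range, therefore, no refinement of (\ref{kst}) or (\ref{nik}) can gain
more than a factor $e^{C\sqrt{\theta}}$ in the main term.

Two features of our construction come from earlier work. As in \cite{Con}, the
rows are random polynomials over $\F$, and the columns common to $s$ rows are
counted by B\'ezout's theorem. As in \cite{Buk24}, we start in a space of
dimension larger than $s$ and cut out the columns by further random equations.
In both papers the equation of a row is nonlinear in essentially all the
variables, and this alone makes the B\'ezout bound exponential in $s$.

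The new point is that the rows can be \emph{linear} in $s$ of the variables and
cubic in only about $r$ further ones. The linear parts of $s$ rows form a random
$s\times s$ matrix, which has corank $j$ with probability about $q^{-j^{2}}$.
There are only about $q^{r^{2}}$ sets of $s$ rows, so the corank never exceeds
$r$. After the linear variables are eliminated, at most $r$ equations remain, and
about $r$ nonlinear variables are enough to keep these in general position.

\subsection*{Tightness of the condition on $t$}

Consider the following general setting. Let $V$ be an affine variety of pure
dimension $s$ defined over $\F$, and let $h_{1},\ldots,h_{m}$ be affine functions
on the ambient space with coefficients in $\F$. Form the matrix whose rows are
the $h_{i}$ and whose columns are the $\F$-points $w$ of $V$, with a one wherever
$h_{i}(w)=0$. Polynomial equations are included, since monomials can be taken as
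new coordinates.

Call the system \emph{proper} if any $s$ of the $h_{i}$ have only finitely many
common zeros on $V$ over the algebraic closure. B\'ezout's theorem then shows
that the matrix has no $s\times t$ submatrix of ones for $t>\deg V$. This is how
Theorem \ref{th2} is proved, with about $q^{s}$ columns and up to about $q^{k}$
rows, where $k=\theta s$. The next two propositions bound $\deg V$ from below.
They are limits of this method, not upper bounds on $z(m,n,s,t)$.

\subsubsection*{Arbitrary rows}

In a matrix with $q^{k}$ rows and density of order $1/q$, an average column has
of order $q^{k-1}$ ones. One such column already forces the degree to be
exponential in $k$.

\begin{proposition}
\label{pr1}Let $2\leq k\leq s$ and $\delta>0$, and let $q$ be large in terms of
$s,k,\delta$. If the system is proper and at least $\delta q^{k-1}$ of the
$h_{i}$ vanish at some smooth $\F$-point of $V$, then
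\[
\deg V\geq2^{\lfloor(k-1)/4\rfloor}.
\]
\end{proposition}

So a subexponential degree requires $\theta\rightarrow0$, and by Theorem
\ref{th1} this condition is also enough for a subexponential $t$.

\subsubsection*{Random rows}

When the rows are chosen at random, the exponent in (\ref{defD}) has the right
order.

\begin{proposition}
\label{pr2}Fix $2\leq k\leq s$. Suppose that $V$ has a smooth $\F$-point and that
\[
\deg V<2^{\lfloor\sqrt{ks}/2\rfloor}.
\]
Let $m\geq q^{k}$, and choose $h_{1},\ldots,h_{m}$ independently and uniformly
from any $\F$-linear space of affine functions. Then the probability that the
system is proper tends to $0$ as $q\rightarrow\infty$.
\end{proposition}

\subsection*{Proof of Theorem \ref{th2}}

\paragraph{Some algebraic notation}

Let $K$ be the algebraic closure of $\F$. A \emph{variety} is a Zariski closed
subset of some $K^{N}$, possibly reducible. We write:\smallskip

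- $Z(g_{1},\ldots,g_{a})$ for the set of common zeros of $g_{1},\ldots,g_{a}$
over $K$;

- $\dim V$ for the largest dimension of an irreducible component of $V$;

- $\deg V$ for the sum of the degrees of all irreducible components of $V$, so
that a finite variety has exactly $\deg V$ points.\smallskip

A \emph{random polynomial of degree $d$} is chosen uniformly among the
polynomials of degree at most $d$ with coefficients in $\F$. Constants implied by
$O$ and $\Theta$ do not depend on $q$, $m$ or $n$.

We use two standard facts. The first is B\'ezout's inequality (\cite{Hei};
\cite[Example 12.3.1]{Ful}): if $d\geq1$ and $g$ has degree at most $d$, then
\begin{equation}
\deg\left(V\cap Z(g)\right)\leq d\deg V.\label{bez}
\end{equation}
The second is that a uniformly random $a\times b$ matrix $A$ over $\F$ satisfies
\begin{equation}
\mathbb{P}\left(\operatorname{rank}A=\rho\right)=\Theta\left(q^{-(a-\rho
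)(b-\rho)}\right),\qquad0\leq\rho\leq\min\{a,b\}.\label{rank}
\end{equation}

The first lemma is an affine form of an estimate in \cite{Buk24}.

\begin{lemma}
\label{cut}Let $a,d\geq1$, let $V$ be a variety with $\dim V\leq a$, and let $g$
be a random polynomial of degree $d$. Then
\[
\mathbb{P}\left(\dim\left(V\cap Z(g)\right)\geq a\right)\leq q^{-\binom{a+d}{d}
}\deg V.
\]
\end{lemma}

\begin{proof}
If the event occurs, then $g$ vanishes identically on an $a$-dimensional
component $U$ of $V$, and there are at most $\deg V$ such components. The
coordinates generate the function field of $U$, so some $a$ of them are
algebraically independent on $U$. The $\binom{a+d}{d}$ monomials of degree at
most $d$ in these coordinates are then linearly independent on $U$. Once all
other coefficients of $g$ are fixed, at most one choice of the coefficients of
these monomials makes $g$ vanish on $U$.
\end{proof}

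\paragraph{The construction}

Put
\[
T=\lfloor r^{2}\rfloor+1,\qquad\ell=\lfloor r\rfloor,
\]
let $b$ be the least positive integer with $\binom{b+3}{3}\geq T$, and put
$c=\ell+b-1$. Note that $T>r^{2}$ and $(\ell+1)^{2}\geq T$. If $b\geq2$, then
$b^{3}/6<\binom{b+2}{3}\leq r^{2}$, so in all cases $b-1\leq2r^{2/3}$.

Define degrees $d_{1},\ldots,d_{c}$ by
\[
d_{i}=T\ \text{ for }1\leq i<b,\qquad d_{i}=3\ \text{ for }b\leq i\leq c.
\]
They satisfy
\begin{equation}
\binom{i+d_{i}}{d_{i}}\geq T\qquad(1\leq i\leq c),\label{hilb}
\end{equation}
and
\begin{equation}
3^{c}d_{1}\cdots d_{c}=9^{\ell}(3T)^{b-1}\leq D.\label{prod}
\end{equation}

We work in $K^{c}\times K^{s}$, with coordinates $x\in K^{c}$ and $y\in K^{s}$.
Let $\mathcal{F}$ be the space of all polynomials over $\F$ of the form
\begin{equation}
f(x,y)=a_{1}y_{1}+\cdots+a_{s}y_{s}+P(x),\qquad\deg P\leq3.\label{row}
\end{equation}
The rows will be uniformly random members of $\mathcal{F}$. The columns will be
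the $\F$-points of $Z(g_{1},\ldots,g_{c})$, where $g_{i}$ is a random polynomial
of degree $d_{i}$ in all $c+s$ variables. All these choices are independent.

The next lemma is the main step. A failure probability of $O(1/q)$ would be easy
to obtain; what matters is the exponent $T$, although only $c$ of the variables
occur nonlinearly.

\begin{lemma}
\label{key}If $f_{1},\ldots,f_{s}$ are independent uniformly random members of
$\mathcal{F}$, then
\[
\mathbb{P}\left(\dim Z(f_{1},\ldots,f_{s})>c\right)=O\left(q^{-T}\right).
\]
\end{lemma}

\begin{proof}
Write the system as $Ay+\mathbf{P}(x)=0$. Here $A$ is a uniformly random $s\times
s$ matrix, and $\mathbf{P}$ is a column of $s$ independent random polynomials of
degree $3$, independent of $A$. By (\ref{rank}), the corank of $A$ exceeds $\ell$
with probability $O(q^{-(\ell+1)^{2}})=O(q^{-T})$.

Now fix $A$, of corank $j\leq\ell$. Choose an invertible matrix $B$ over $\F$,
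depending only on $A$, such that the first $j$ rows of $BA$ are zero. The entries
of $B\mathbf{P}$ are again independent random polynomials of degree $3$. Call the
first $j$ of them $Q_{1},\ldots,Q_{j}$, and set
\[
X_{0}=K^{c},\qquad X_{i}=Z(Q_{1},\ldots,Q_{i})\subset K^{c}\quad(1\leq i\leq j).
\]
Every solution $(x,y)$ of the system has $x\in X_{j}$.

Let $1\leq i\leq j$, and suppose that $\dim X_{i-1}\leq c-i+1$. We have
$c-i+1\geq c-\ell+1=b$, and $\deg X_{i-1}\leq3^{\ell}$ by (\ref{bez}). Since
$Q_{i}$ is independent of $X_{i-1}$, Lemma \ref{cut} shows that $\dim X_{i}\leq
c-i$, except with probability at most
\[
3^{\ell}q^{-\binom{b+3}{3}}\leq3^{\ell}q^{-T}.
\]
Thus $\dim X_{j}\leq c-j$ with probability $1-O(q^{-T})$.

For each $x$, the solutions $y$ form a translate of the kernel of $A$ or the
empty set. Hence the projection of $Z(f_{1},\ldots,f_{s})$ to $X_{j}$ has fibers
of dimension at most $j$. When $\dim X_{j}\leq c-j$, it follows that $\dim
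Z(f_{1},\ldots,f_{s})\leq c$.
\end{proof}

\begin{lemma}
\label{fin}Let $f_{1},\ldots,f_{s}$ and $g_{1},\ldots,g_{c}$ be chosen as above.
With probability $1-O(q^{-T})$, they have at most $D$ common zeros.
\end{lemma}

\begin{proof}
Set $Z_{c}=Z(f_{1},\ldots,f_{s})$, and $Z_{i-1}=Z_{i}\cap Z(g_{i})$ for
$i=c,\ldots,1$. By (\ref{bez}), the degrees of these varieties are bounded
independently of $q$. By Lemma \ref{key}, $\dim Z_{c}\leq c$ with probability
$1-O(q^{-T})$.

The polynomial $g_{i}$ is independent of $Z_{i}$. So if $\dim Z_{i}\leq i$, then
Lemma \ref{cut} and (\ref{hilb}) give $\dim Z_{i-1}\leq i-1$, except with
probability $O(q^{-T})$. Hence $Z_{0}$ is finite with probability $1-O(q^{-T})$.

It remains to count the points of $Z_{0}$ when it is finite. Applying (\ref{bez})
directly would cost a factor $3^{s}$, so we first make the $f_{i}$ linear. Let
$\varphi$ send $(x,y)$ to the vector consisting of $y$ and all monomials in $x$
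of degree $1$, $2$ or $3$. This map is injective. Its image $W$ is the graph of a
polynomial map, and so is an irreducible variety of dimension $c+s$.

We claim that $\deg W\leq3^{c}$. Indeed, $\deg W$ is the number of points in
which $W$ meets $c+s$ general affine hyperplanes. These pull back under $\varphi$
to $c+s$ general equations of the form (\ref{row}), with coefficients in $K$. The
first $s$ of them express $y$ by polynomials of degree at most $3$ in $x$. After
substitution, the other $c$ become equations of degree at most $3$ in $x$, with
finitely many solutions. By (\ref{bez}) there are at most $3^{c}$ solutions,
which proves the claim.

In the ambient space of $W$, each $f_{i}$ is an affine function and each $g_{i}$
is a polynomial of degree at most $d_{i}$. Their common zeros on $W$ form the set
$\varphi(Z_{0})$. By (\ref{bez}) and (\ref{prod}),
\[
|Z_{0}|=\deg\varphi(Z_{0})\leq3^{c}d_{1}\cdots d_{c}\leq D,
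\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $\lambda=\lfloor(t-1)/D\rfloor\geq1$, and fix $0<\varepsilon<1/4$. For large
$n$, the prime number theorem provides a prime $q$ with
\begin{equation}
(1-2\varepsilon)(n/\lambda)^{1/s}\leq q\leq(1-\varepsilon)(n/\lambda
)^{1/s}.\label{prime}
\end{equation}
Let $1\leq m\leq n^{\theta}$. Choose $f_{1},\ldots,f_{m}\in\mathcal{F}$ and
$g_{1},\ldots,g_{c}$ at random as above, and let $Y$ be the set of common zeros
of the $g_{i}$ in $\F^{c+s}$. Let $M$ be the matrix with rows $1,\ldots,m$ and
columns indexed by $Y$, having a one in position $(i,w)$ exactly when
$f_{i}(w)=0$. We show that $M$ has three properties, each with probability
tending to $1$, uniformly in $m$.

First, \emph{any $s$ rows of $M$ have ones in at most $D$ common columns.} By
(\ref{prime}), the number of sets of $s$ rows is at most
\[
m^{s}\leq n^{\theta s}=O\left(q^{\theta s^{2}}\right)=O\left(q^{r^{2}}\right).
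\]
By Lemma \ref{fin}, the probability that one of them fails is
$O(q^{r^{2}-T})=o(1)$.

Second, $(1-\varepsilon)q^{s}\leq|Y|\leq(1+\varepsilon)q^{s}$. Since every
$d_{i}\geq1$, the values of $g_{i}$ at two distinct points of $\F^{c+s}$ are
independent and uniform. So the events $w\in Y$ are pairwise independent, each of
probability $q^{-c}$. By Chebyshev's inequality, the property fails with
probability $O(q^{-s})$.

Third, \emph{$M$ has at least $(1-\varepsilon)m|Y|/q$ ones.} Fix
$g_{1},\ldots,g_{c}$ so that the second property holds. The space $\mathcal{F}$
contains all affine functions, so the entries of $M$ are pairwise independent,
each equal to one with probability $1/q$. By Chebyshev's inequality, the property
fails with probability at most $q/(\varepsilon^{2}m|Y|)=O(q^{1-s})$.

Take a matrix $M$ with all three properties, and repeat each of its columns
$\lambda$ times. By (\ref{prime}), the number of columns is now
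\[
\lambda|Y|\leq(1+\varepsilon)(1-\varepsilon)^{s}n\leq n.
\]
Add zero columns to obtain an $m\times n$ matrix. Any $s$ of its rows have ones
in at most $\lambda D\leq t-1$ common columns. Therefore,
\[
z(m,n,s,t)\geq(1-\varepsilon)^{2}\lambda mq^{s-1}\geq(1-2\varepsilon
)^{s+1}\lambda^{1/s}mn^{1-1/s}.
\]
As $\varepsilon$ is arbitrary, this proves (\ref{low}).
\end{proof}

\subsection*{Proofs of Propositions \ref{pr1} and \ref{pr2}}

Both proofs find $s$ rows whose hyperplanes are tangent to each other in many
directions at a point of $V$. The following standard estimate then applies.

\begin{lemma}
\label{mult}Let $V$ have pure dimension $s$, and let $w$ be a smooth point of
$V$. Suppose that the affine functions $h_{1},\ldots,h_{s}$ vanish at $w$ and
have finitely many common zeros on $V$. If their differentials on the tangent
space of $V$ at $w$ have rank at most $s-j$, then $\deg V\geq2^{j}$.
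\end{lemma}

\begin{proof}
The local ring $R$ of $V$ at $w$ is regular of dimension $s$, and the $h_{i}$
form a system of parameters in it. After an invertible linear change, $j$ of the
$h_{i}$ lie in the square of the maximal ideal. The multiplicity of a system of
parameters in a regular local ring is at least the product of their orders of
vanishing \cite[Theorem 14.9]{Mat}, so here it is at least $2^{j}$. This is the
intersection multiplicity at the isolated point $w$ of $V$ with the affine
subspace $Z(h_{1},\ldots,h_{s})$. By B\'ezout's theorem \cite[Theorem 12.3]{Ful},
it is at most $\deg V$.
\end{proof}

At a smooth $\F$-point of $V$, the differentials of the rows lie in an
$s$-dimensional space over $\F$, which we identify with $\F^{s}$. We put
$\kappa=k-1$.\bigskip

\begin{proof}[Proof of Proposition \ref{pr1}]
Let $N\geq\delta q^{\kappa}$ be the number of rows vanishing at the given point,
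and put $u=\lfloor s/\kappa\rfloor+1$. Since $u\kappa>s$, we have
$\binom{N-s}{u}>q^{s}$ for large $q$. So among any $N-s$ of these rows there are
two different $u$-sets whose differentials have the same sum. Their symmetric
difference is a set of at most $2u$ rows with linearly dependent differentials.

Let $j=\lfloor\kappa/4\rfloor$. As $2uj\leq(s+\kappa)/2\leq s$, we can choose $j$
disjoint sets of this kind one after another, and extend their union to a set of
$s$ rows vanishing at the point. The differentials of these rows have rank at
most $s-j$, and Lemma \ref{mult} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr2}]
Put $j=\lfloor\sqrt{ks}/2\rfloor$, so that $2j\leq s$ and $j^{2}\leq\kappa s/2$.
Let $w$ be a smooth $\F$-point of $V$. Each row vanishes at $w$ with probability
at least $1/q$. So with probability tending to $1$, the number $N$ of such rows
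is at least $q^{\kappa}/2$. Given the indices of these rows, their differentials
at $w$ are independent and uniform in some subspace of $\F^{s}$.

By Lemma \ref{mult}, it suffices to show that with probability tending to $1$,
some $s$ of these vectors have rank at most $s-j$. We may assume that the
subspace is all of $\F^{s}$, because projecting onto a subspace preserves
uniformity and does not increase ranks.

Let $S$ count the $s$-sets of indices whose vectors have rank exactly $s-j$. By
(\ref{rank}),
\[
\mathbb{E}S=\Theta\left(N^{s}q^{-j^{2}}\right).
\]
Disjoint $s$-sets are independent. Consider two $s$-sets with $i\geq1$ common
indices. If both are counted by $S$, then the common vectors have rank $i-d$ for
some $0\leq d\leq\min\{i,j\}$. By (\ref{rank}), this rank occurs with probability
$O(q^{-d(s-i+d)})$.

Fix the common vectors. One of the $s$-sets has rank $s-j$ exactly when its other
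$s-i$ vectors have rank $s-j-i+d$ in the quotient by the common span, a space of
dimension $s-i+d$. By (\ref{rank}), this has probability $O(q^{-(j-d)j})$, and
the two events are independent. There are $O(N^{2s-i})$ such pairs of sets, so
\[
\frac{\operatorname{Var}S}{(\mathbb{E}S)^{2}}=O\left(\sum_{i=1}^{s}\ \sum
_{d=0}^{\min\{i,j\}}N^{-i}q^{d(2j-s+i-d)}\right).
\]
From $2j\leq s$ we get $2j-s+i\leq2ji/s$, and hence
\[
d(2j-s+i-d)\leq\left(\frac{ji}{s}\right)^{2}\leq\frac{j^{2}i}{s}\leq\frac{\kappa
i}{2}.
\]
Every term of the sum is thus $O(q^{-\kappa/2})$. By Chebyshev's inequality,
$S>0$ with probability tending to $1$.
\end{proof}

\end{document}
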